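\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lgr}{\langle g\rangle}
\newcommand{\lGr}{\langle G\rangle}

\title{A short proof for fractional vs.\ expectation thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Person proved Talagrand's conjecture on expectation and fractional expectation thresholds for fractional covers supported on nearly linear uniform hypergraphs. We give a short, self-contained proof of their theorem. It uses no assumption on the support, so it also reproves the full conjecture, which was recently settled by OpenAI. The earlier proofs of the full conjecture control every level of a random labelling by separate conditions. Here a single inequality controls all levels at once.
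\end{abstract}

\maketitle

\section{Introduction}

For a finite set $X$ and $p\in[0,1]$, write $X_p$ for the random subset that keeps the elements of $X$ independently with probability $p$. Let $\cF\subseteq 2^X$ be increasing and nontrivial, that is, closed under taking supersets and different from $\emptyset$ and $2^X$. Its \emph{threshold} $p_c$ is the solution of $\PP[X_p\in\cF]=1/2$. First moment lower bounds on $p_c$ come from covers and fractional covers, for which we use the notation of~\cite{FP25}.

\begin{definition}
For $G\subseteq 2^X$ and $g\colon 2^X\to[0,\infty)$ let
\begin{align*}
w(G,p)&:=\sum_{T\in G}p^{|T|}, &
\lGr&:=\{S\subseteq X\colon T\subseteq S\text{ for some }T\in G\},\\
w(g,p)&:=\sum_{T\subseteq X}g(T)p^{|T|}, &
\lgr&:=\Bigl\{S\subseteq X\colon \sum_{T\subseteq S}g(T)\ge1\Bigr\}.
\end{align*}
The \emph{expectation threshold} $q(\cF)$ is the largest $p$ for which some $G$ satisfies $\cF\subseteq\lGr$ and $w(G,p)\le1/2$. The \emph{fractional expectation threshold} $q_f(\cF)$ is defined in the same way with $g$ in place of $G$.
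\end{definition}

Markov's inequality gives $q\le q_f\le p_c$. Both bounds on $p_c$ are tight up to a factor $O(\log|X|)$. This was shown for $q_f$ by Frankston, Kahn, Narayanan and Park~\cite{FKNP}, and for $q$ by Park and Pham~\cite{PPkk}, as predicted by Kahn and Kalai~\cite{KK}. Talagrand expected the two bounds to be much closer to each other.

\begin{conjecture}[Talagrand {\cite[Conjecture~6.3]{Tal}}]\label{conj}
There is a constant $L$ such that $q_f(\cF)\le L\,q(\cF)$ for all finite $X$ and all nontrivial increasing $\cF\subseteq2^X$.
\end{conjecture}

The first results imposed conditions on the support of $g$. Talagrand~\cite{Tal} treated singletons, DeMarco and Kahn~\cite{DK} treated constant weights on cliques, and Frankston, Kahn and Park~\cite{FKP} treated pairs. The main theorem of Fischer and Person~\cite{FP25} extends the last result to nearly linear hypergraphs of every uniformity.

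\begin{theorem}[Fischer and Person {\cite[Theorem~12]{FP25}}]\label{thm:FP}
There is a constant $C>1$ with the following property. Let $k,c\in\NN$, let $X$ be a finite set with $|X|\ge k$, and let $g\colon\binom Xk\to[0,1]$ be such that any two distinct elements of $X$ lie together in at most $c^k$ sets of the support of $g$. If $p\in[0,1]$ and $w(g,p)=1$, then some $G\subseteq2^X\setminus\{\emptyset\}$ satisfies $\lgr\subseteq\lGr$ and $w\bigl(G,\frac{p}{Cc^2}\bigr)\le1$.
\end{theorem}

Their proof splits the support into linear hypergraphs and these into weight classes. It then covers by unions of disjoint stars, and handles large degrees through the singleton case.

A different line of work started from the theorem of Park and Pham~\cite{PPsel} on selector processes and its proof by Bednorz, Martynek and Meller~\cite{BMM}. Dubroff, Kahn and Park~\cite{DKP} and Pham~\cite{Pham} settled supports consisting of sets of bounded size. General bounds with slowly growing losses are due to Pham~\cite{Pham}, Park~\cite{Park}, and Fang and Wang~\cite{FW}. Finally, OpenAI~\cite{OAI} proved Conjecture~\ref{conj} with $L=25\cdot512^4$, and Fischer and Person~\cite{FP26} simplified that proof and obtained $L=34$. Each of these two results contains Theorem~\ref{thm:FP}.

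We prove the following statement from first principles.

\begin{theorem}\label{thm:main}
Let $X$ be a finite set, let $p\in[0,1]$, and let $g\colon2^X\to[0,\infty)$ satisfy $g(\emptyset)=0$ and $w(g,p)\le1$. Then some $G\subseteq2^X\setminus\{\emptyset\}$ satisfies
\[
\lgr\subseteq\lGr\qquad\text{and}\qquad w\Bigl(G,\frac p{640}\Bigr)\le1.
\]
\end{theorem}

Since $c\ge1$ and $w(G,\cdot)$ is nondecreasing, Theorem~\ref{thm:FP} follows with $C=640$. The general conjecture follows as well.

\begin{corollary}
Conjecture~\ref{conj} holds with $L=1280$.
\end{corollary}

\begin{proof}
Suppose that $\cF\subseteq\lgr$ and $w(g,p)\le1/2$, so that $g(\emptyset)\le1/2$. Let $\tilde g$ vanish at $\emptyset$ and equal $2g$ elsewhere. Then $\cF\subseteq\langle\tilde g\rangle$ and $w(\tilde g,p)\le1$. The family $G$ that Theorem~\ref{thm:main} gives for $\tilde g$ does not contain $\emptyset$, so $w(G,p/1280)\le\frac12w(G,p/640)\le\frac12$.
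\end{proof}

Our contribution is the proof; the statement is known, with a better constant, from~\cite{FP26}. The outline of the proof is also inherited. Minimal fragments, and counting them backwards, are due to Park and Pham~\cite{PPkk,PPsel}. Truncating weights at an extremal cut-off, and comparing two configurations that lead to the same outcome, go back to~\cite[Section~3.1]{BMM}. The labelling with geometrically growing probabilities and the product score in Definition~\ref{def:label} are taken from~\cite{OAI}, which builds on~\cite{DKP,Pham}. From~\cite{FP26} we take the weighted degrees, the linear lower bound on the score, and the direct construction of a cover from pointwise minimal changes.

The simplification is in the central part of the argument, where the labelling is changed and the changes are counted. In~\cite{OAI} every level of the labelling has its own cut-off and feasibility inequality, and in~\cite{FP26} it has its own sequence of allowances. Both proofs sort the changes by how many elements move to each level, bound a list of candidates for each level, and sum over all such profiles. We replace these systems of conditions by the single inequality~\eqref{eq:lift}, which compares an $\ell_1$-increment with a squared $\ell_2$-norm. Apart from the outcome of a change, we record only the total number of changed elements. One function then gives all their new labels (Lemma~\ref{lem:recover}), and the count is a single union bound.

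The next section contains the whole proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}

We label the elements of $X$ randomly by powers of $1/2$. For each $S\in\lgr$ we raise some labels inside $S$, and the sets of raised elements form the cover. Lemma~\ref{lem:lift} shows that there is usually something to raise. Lemma~\ref{lem:recover} shows that a minimal raise is easy to describe from its outcome, which makes the cover cheap.

Fix $X$, $p$ and $g$ as in the theorem. If $p=0$ we can take $G=\lgr$, so let $p>0$. Functions on $X$ are ordered pointwise, and $y\vee f$ denotes the pointwise maximum. For $f\ge0$ we write $\|f\|_1=\sum_xf(x)$ and $\|f\|_2^2=\sum_xf(x)^2$.

\begin{definition}\label{def:label}
Put $\rho:=p/32$, let $m\ge0$ be the least integer with $\rho\sum_{i=0}^m4^i\ge1$, and let $V:=\{1,\frac12,\dots,2^{-m}\}$. A \emph{labelling} is a function $y\colon X\to V$. In a random labelling the values are independent, with
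\begin{equation}\label{eq:law}
\PP[y(x)=v]=\rho/v^2\qquad\text{for } v\in V\setminus\{2^{-m}\}.
\end{equation}
The value $2^{-m}$ receives the remaining probability, which lies in $(0,4^m\rho]$. We write $\PP(z)$ for the probability of a labelling $z$. A labelling $y$ is \emph{typical} if
\[
Z(y):=\sum_{T\subseteq X}g(T)\prod_{x\in T}\bigl(2y(x)\bigr)^3<1.
\]
\end{definition}

We have $\EE[(2y(x))^3]\le8\rho\sum_{v\in V}v\le p/2$. By independence and $g(\emptyset)=0$, this gives $\EE[Z]\le w(g,p/2)\le1/2$. Markov's inequality therefore yields
\begin{equation}\label{eq:typical}
\PP[y\text{ is typical}]\ge1/2.
\end{equation}

Next we specify how labels may be raised.

\begin{definition}
For $S\in\lgr$ and $x\in X$ let $d_S(x):=\sum_{T\colon x\in T\subseteq S}g(T)$. For real $t>0$ let $f_{S,t}(x)$ be the largest element of $V\cup\{0\}$ that is at most $d_S(x)/t$, and put $\cC_S:=\{f_{S,t}\colon t>0\}$. A function $f\colon X\to V\cup\{0\}$ \emph{lifts} a labelling $y$ if
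\begin{equation}\label{eq:lift}
\|y\vee f\|_1-\|y\|_1>\tfrac14\|f\|_2^2.
\end{equation}
\end{definition}

The set $\cC_S$ is finite and totally ordered, and its members vanish outside $S$.

\begin{lemma}\label{lem:lift}
If $y$ is typical and $S\in\lgr$, then some member of $\cC_S$ lifts $y$.
\end{lemma}

\begin{proof}
Write $d=d_S$, $f_t=f_{S,t}$ and $y(x)=2^{-a(x)}$. The increment $(y\vee f_t)(x)-y(x)$ is the sum of $v/2$ over all $v\in V$ with $y(x)<v\le f_t(x)$. There are $a(x)$ values $v\in V$ above $y(x)$, and each satisfies $v\le f_t(x)$ exactly when $t\le d(x)/v$. Hence
\[
\int_0^\infty\bigl((y\vee f_t)(x)-y(x)\bigr)\,\mathrm dt=\frac{a(x)d(x)}2.
\]
On the other hand,
\[
\frac14\int_0^\infty f_t(x)^2\,\mathrm dt\le\frac14\int_0^\infty\min\Bigl\{1,\frac{d(x)^2}{t^2}\Bigr\}\,\mathrm dt=\frac{d(x)}2.
\]
Suppose that no $f_t$ lifts $y$. Integrating the negation of~\eqref{eq:lift} over $t$ gives $\sum_xd(x)(1-a(x))\ge0$. Since $8^s\ge1+s\ln8$ for every real $s$, we obtain
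\[
Z(y)\ge\sum_{T\subseteq S}g(T)\,8^{\sum_{x\in T}(1-a(x))}
\ge\sum_{T\subseteq S}g(T)+(\ln8)\sum_{x\in X}d(x)\bigl(1-a(x)\bigr)\ge1.
\]
This contradicts the assumption that $y$ is typical.
\end{proof}

This lemma allows us to attach a cover to every typical labelling.

\begin{definition}
For typical $y$ and $S\in\lgr$, let $F(S,y)$ be the largest member of $\cC_S$ that lifts $y$. Let $M(y)$ be the set of pointwise minimal labellings in $\{y\vee F(S,y)\colon S\in\lgr\}$, and put
\[
U(y,z):=\{x\in X\colon z(x)>y(x)\},\qquad G(y):=\{U(y,z)\colon z\in M(y)\}.
\]
For a labelling $z$ and an integer $u\ge1$, let $A(z,u)$ be the set of typical $y$ with $z\in M(y)$ and $|U(y,z)|=u$.
\end{definition}

\begin{lemma}\label{lem:recover}
If $A(z,u)\ne\emptyset$, then there is a function $f\colon X\to V\cup\{0\}$ with $\|f\|_2^2\le4u$ such that $z=y\vee f$ for all $y\in A(z,u)$.
\end{lemma}

\begin{proof}
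Choose $y_0\in A(z,u)$ with $\|y_0\|_1$ as small as possible. Then $z=y_0\vee f$, where $f=F(S,y_0)$ for some $S\in\lgr$. As $f$ lifts $y_0$ and all labels lie in $(0,1]$, we have $\frac14\|f\|_2^2<\|z\|_1-\|y_0\|_1\le u$.

Let $y\in A(z,u)$ and put $h:=F(S,y)$, with the same set $S$. We claim that $h\le f$. Otherwise $h\ge f$ and $h\ne f$, because $\cC_S$ is totally ordered. Then $y\vee h\le z\vee h=y_0\vee h$, and the choice of $y_0$ gives
\[
\|y_0\vee h\|_1-\|y_0\|_1\ge\|y\vee h\|_1-\|y\|_1>\tfrac14\|h\|_2^2.
\]
So $h$ lifts $y_0$, contrary to the maximality of $f$. This proves the claim, and therefore
\[
y\vee F(S,y)\le y\vee f\le z.
\]
Since $z\in M(y)$ is minimal, both inequalities are equalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y$ be typical. For every $S\in\lgr$ there is some $z\in M(y)$ with $z\le y\vee F(S,y)$. Since $F(S,y)$ vanishes outside $S$, we have $U(y,z)\subseteq S$. Thus $\lgr\subseteq\langle G(y)\rangle$. Also $\emptyset\notin G(y)$, because~\eqref{eq:lift} forces $y\vee f\ne y$. It remains to find a typical $y$ for which $G(y)$ has small weight.

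Fix $z$ and $u$ with $A(z,u)\ne\emptyset$, and take $f$ from Lemma~\ref{lem:recover}. Suppose that $U=U(y,z)$ for some $y\in A(z,u)$. Then $y$ agrees with $z$ outside $U$, and $z(x)=f(x)>2^{-m}$ for all $x\in U$. By~\eqref{eq:law}, a random labelling agrees with $z$ outside $U$ with probability $\PP(z)\prod_{x\in U}(f(x)^2/\rho)$. A union bound over these sets $U$ gives
\[
\PP[y\in A(z,u)]\le\PP(z)\sum_{U\in\binom Xu}\prod_{x\in U}\frac{f(x)^2}\rho
\le\frac{\PP(z)}{u!}\Bigl(\frac{\|f\|_2^2}\rho\Bigr)^u
\le\frac{\PP(z)}{u!}\Bigl(\frac{4u}\rho\Bigr)^u.
\]
We sum over $z$ and $u$. Using $p/640=\rho/20$, $\sum_z\PP(z)=1$ and $u^u/u!\le e^{u-1}$, we get
\begin{align*}
\sum_{y\text{ typical}}\PP(y)\,w\Bigl(G(y),\frac p{640}\Bigr)
&\le\sum_{u\ge1}\Bigl(\frac\rho{20}\Bigr)^u\sum_z\PP[y\in A(z,u)]\\
&\le\sum_{u\ge1}\frac{u^u}{5^u\,u!}\le\frac1{5-e}<\frac12.
\end{align*}
By~\eqref{eq:typical}, some typical $y$ satisfies $w(G(y),p/640)<1$, and we take $G=G(y)$.
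\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM}
W.~Bednorz, R.~Martynek and R.~Meller, \emph{The suprema of selector processes with the application to positive infinitely divisible processes}, arXiv:2212.14636.

\bibitem{DK}
B.~DeMarco and J.~Kahn, \emph{Note on a problem of M.~Talagrand}, Random Structures Algorithms \textbf{47} (2015), 663--668.

\bibitem{DKP}
Q.~Dubroff, J.~Kahn and J.~Park, \emph{Note on a conjecture of Talagrand: expectation thresholds vs.\ fractional expectation thresholds}, arXiv:2412.00917.

\bibitem{FW}
X.~Fang and T.~Wang, \emph{A log-star comparison between expectation threshold and fractional expectation threshold}, arXiv:2609.30680.

\bibitem{FP25}
T.~Fischer and Y.~Person, \emph{Some results on fractional vs.\ expectation thresholds}, Electron. J. Combin. \textbf{32} (2025), no.~3, Paper P3.39. Numbering follows arXiv:2311.08163.

\bibitem{FP26}
T.~Fischer and Y.~Person, \emph{Fractional vs.\ expectation thresholds: An exposition of a variation of OpenAI's proof of Talagrand's Conjecture}, arXiv:2612.46441.

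\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. (2) \textbf{194} (2021), 475--495.

\bibitem{FKP}
K.~Frankston, J.~Kahn and J.~Park, \emph{On a problem of M.~Talagrand}, Random Structures Algorithms \textbf{61} (2022), 710--723.

\bibitem{KK}
J.~Kahn and G.~Kalai, \emph{Thresholds and expectation thresholds}, Combin. Probab. Comput. \textbf{16} (2007), 495--502.

\bibitem{OAI}
OpenAI, \emph{Integral and fractional expectation thresholds are equivalent}, preprint dated 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{Park}
J.~Park, \emph{A dimension-free comparison between expectation thresholds and fractional expectation thresholds}, arXiv:2609.14681.

\bibitem{PPkk}
J.~Park and H.~T.~Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

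\bibitem{PPsel}
J.~Park and H.~T.~Pham, \emph{On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes}, Ann. of Math. (2) \textbf{199} (2024), 1293--1321.

\bibitem{Pham}
H.~T.~Pham, \emph{A sharp version of Talagrand's selector process conjecture, with applications to rounding fractional covers and Bernoulli Sudakov minoration}, arXiv:2412.03540.

\bibitem{Tal}
M.~Talagrand, \emph{Are many small sets explicitly small?}, Proceedings of the 42nd ACM Symposium on Theory of Computing (STOC 2010), 13--36.

\end{thebibliography}

\end{document}
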